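\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}[1][]{\noindent{\sc Proof#1}.\enspace}{\rule{2mm}{2mm}\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\E}{{\bf E}}
\newcommand{\sg}{\mathop{\rm sg}\nolimits}
\newcommand{\tf}{\tilde f}

\begin{document}
\title{\bf The number of small periodic solutions of completely resonant wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

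{\bf Abstract:}
We count the small periodic solutions of $u_{tt}-u_{xx}+f(u)=0$, with Dirichlet conditions, that have a given strongly irrational frequency $\om$ close to one. Berti and Bolle found about $|\om-1|^{-1/2}$ of them and expected this order to be optimal. If the leading term of $f$ is any odd power, and for a class of even leading terms, we prove that their solutions are the only ones, up to time translation. In general the expected bound is false: for a class of nonlinearities containing $u^2+u^5$ we construct at least $\exp(c\,(\om-1)^{-1/2}/\log^2(\om-1))$ geometrically distinct classical solutions.
\\[2mm]
Keywords: Nonlinear wave equation, periodic solutions, exact multiplicity, Lyapunov-Schmidt reduction, multi-pulse solutions.
\\[1mm]
AMS subject classification: 35L05, 35B10, 37K50.

\section{Introduction}

We study the number of small time-periodic solutions of the completely resonant wave equation
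\be\label{main}
u_{tt}-u_{xx}+f(u)=0,\qquad u(t,0)=u(t,\pi)=0 .
\ee
We split $f\in C^\infty(\R,\R)$ into its even and odd parts, $f=f_e+f_o$, and assume
\begin{itemize}
\item $(F1)$ \ $f(u)=au^p+O(u^{p+1})$ with $a\neq0$, $p\geq2$;
\item $(F2)$ \ $f_o(u)=bu^d+O(u^{d+2})$ with $b\neq0$.
\end{itemize}
Thus $d=p$ when $p$ is odd, and $d>p$ when $p$ is even.

In finite dimension, the theorems of Weinstein \cite{We} and of Fadell and Rabinowitz \cite{FR} bound from below the number of periodic orbits near a resonant elliptic equilibrium. For (\ref{main}) the resonance is infinite dimensional, and small divisors appear at frequencies $\om\neq1$. They are avoided on the set
$$
{\cal W}:=\{\om\in[1/2,3/2]\setminus\{1\}\ |\ \gamma_\om>0\},\qquad
\gamma_\om:=\inf_{l\geq1,\ j\geq0,\ j\neq l} l\,|\om l-j| ,
$$
which Bambusi and Paleari \cite{BP} used for cubic nonlinearities. Berti and Bolle \cite{BB,BB1} treated every $f$ satisfying $(F1)$ by min-max arguments. For $\om\in{\cal W}$ on a suitable side of $1$, they find a solution of minimal period $2\pi/(n\om)$ for each $n$ in a range of length of order $|\om-1|^{-1/2}$. They expect that in general there are only $O(|\om-1|^{-1/2})$ solutions for which
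$$
|u|_\om:=\|u\|_\infty+|\om-1|^{1/2}\|u\|_{H^1}
$$
is small compared with $\gamma_\om^{1/(p-1)}$; see the introduction and Remark 4.5 of \cite{BB}.

Later work has reached sets of frequencies of positive measure \cite{GMP,BB2,BaBe,BB3}, and a computer-assisted proof gives three solutions of the cubic equation with $\om=69/40$ \cite{FM}. To our knowledge, the lower bound of \cite{BB,BB1} has not been improved, and no upper bound has been proved.
\\[1mm]
\indent
We show that the true number depends on how $d$ compares with $2p-1$. Solutions are counted modulo time translations.
\begin{itemize}
\item If $d<2p-1$, in particular for every odd $p$, there is {\it exactly one} small solution for each admissible $n$ and there are no others (Theorem \ref{thm1}). No symmetry is assumed, and smallness is required only in $L^\infty$. This gives the number of solutions with its asymptotic constant.
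\item If $p=2$, $d>3$ and $b>0$, then for $\om\downarrow1$ with $\gamma_\om$ bounded from below there are at least
$$
\exp\Big(\frac{c}{\sqrt{\om-1}\,\log^2(\om-1)}\Big)
$$
classical solutions of minimal period $2\pi/\om$, with $|u|_\om\to0$ (Theorem \ref{thm2}). For these nonlinearities \cite{BB} gives no solution with $\om>1$.
\end{itemize}
We do not determine the number of solutions when $d=2p-1$, nor in the other cases with $d>2p-1$ or $f_o$ flat. All our frequencies lie in ${\cal W}$.

Let us outline the arguments. A small solution is close to $\eta(t+x)-\eta(t-x)$. When $d<2p-1$, the function $\eta$ nearly solves a nonlocal ordinary differential equation. For $d=3$ that equation is solved by elliptic functions, and the nondegeneracy of the solution is the basis of \cite{BP,GMP,BB2}. We prove uniqueness and nondegeneracy for every odd $d$, by showing that the distribution of the values of $\eta$ is the fixed point of a contraction for Hilbert's projective metric \cite{Bi}. This is not yet enough, because the linearization at a solution with $n$ oscillations has eigenvalues of relative size $n^{-2}$. To get a result uniform in $n$, we compare two solutions through a conformal change of variables and use a conservation law.

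When $p=2$ and $d>3$, the quadratic term creates a static displacement, which acts as a negative mass. Together with $bu^d$, it sustains narrow pulses of either sign. We glue $n$ pulses by a Lyapunov-Schmidt scheme of the kind used for elliptic equations \cite{FW,GW}. The main point is that they repel each other like equal charges on a circle, {\it whatever their signs}. Hence exponentially many sign patterns give solutions.
\\[1mm]
\indent
Section 2 sets up the reduction, and section 3 treats the nonlocal equation. Section 4 contains the two theorems. Regularity is proved in section 5, and the auxiliary lemmas in the Appendix.

\section{The functional setting}

Fix $\om\in{\cal W}$ and put $\gamma:=\gamma_\om\leq1$, $\e:=(\om^2-1)/2$, $\T:=\R/2\pi{\bf Z}$ and $\Omega:=\T\times(0,\pi)$. After rescaling time, a {\it solution} is a function $u\in L^\infty(\Omega)$ such that
\be\label{eq}
L_\om u=f(u),\qquad L_\om:=-\om^2\partial_t^2+\partial_x^2 ,
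\ee
holds coefficient by coefficient in the basis $e^{ilt}\sin jx$. An {\it orbit} is the set of time translates of a solution. We write $\la\phi\ra$ for the mean over a period, and $\partial^{-1}\phi$ for the primitive of $\phi-\la\phi\ra$ with zero mean. Constants depend only on $f$.

Functions on $\Omega$ are extended to $\T^2$ as odd functions of $x$. Let $\sg$ be the sign of $x\in(-\pi,\pi)$. Then $f(u)$ extends as $\tf(u):=\sg f_e(u)+f_o(u)$, and we put $\tilde F(u):=\int_0^u\tf$. In the coordinates $s_1=t+x$, $s_2=t-x$ we have $L_1=-4\partial_1\partial_2$. Define
$$
\cE\eta:=\eta(s_1)-\eta(s_2),\qquad \cP h(s):=\frac1{2\pi}\int_\T h(s-x,x)\,dx .
$$
Then $\Pi_V:=\cE\cP$ is the orthogonal projector onto the kernel $V$ of $L_1$, and $\Pi_W:=I-\Pi_V$. Since $\eta(s-2x)$ is $\pi$-periodic in $x$ and $\sg$ is $\pi$-antiperiodic,
\be\label{even}
\cP\tf(\cE\eta)(s)=\cP f_o(\cE\eta)(s)=\la f_o(\eta(s)-\eta)\ra .
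\ee
Write $u=v+w$ with $v=\cE\eta$, $\eta=\cP u$. Equation (\ref{eq}) becomes
$$
(Q)\quad 2\e\eta''+\cP\tf(v+w)=0,\qquad\qquad (P)\quad w=K_\om f(v+w),
$$
where $K_\om:=L_\om^{-1}\Pi_W$. As $|\om^2l^2-j^2|\geq\gamma/2$ for $|l|\neq j$, the norm of $K_\om$ on $L^2$ is at most $2/\gamma$. We put $K:=K_1$ and
$$
{\cal M}h(t,x):=\frac12\int_0^x\!\int_{t-x+y}^{t+x-y}h(\tau,y)\,d\tau\,dy,\qquad
|h|_*:=\|{\cal M}h\|_{L^\infty(\Omega)}\leq\|h\|_1 .
$$
The next two lemmas are proved in the Appendix, and the third in section 5.

\begin{lemma}\label{lin}
$i)$ $\|Kh\|_\infty\leq C|h|_*$ and $\|\nabla Kh\|_\infty\leq C\|h\|_\infty$.

$ii)$ Let $|\e|\Lambda^2\leq C_0\gamma$ and $\|\partial_t^jh\|_2\leq M\Lambda^j$ for $j\leq k$. Then $z=K_\om h$ satisfies, with $C=C(C_0)$,
$$
\|\partial_t^jz\|_\infty\leq CM\Lambda^j\ \ (j\leq k-2),\qquad
\|\nabla\partial_t^jz\|_\infty\leq C(M\Lambda^j+\|\partial_t^jh\|_\infty)\ \ (j\leq k-4).
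$$
\end{lemma}

\begin{lemma}\label{range}
Given $C_0$, there is $c>0$ with the following property. Let $2\leq k\leq10$, $r^{p-1}\leq c\gamma$, $|\e|\Lambda^2\leq C_0\gamma$, $\|\eta\|_\infty\leq r$ and $\|\eta^{(k)}\|_2\leq C_0r\Lambda^k$. Then $(P)$ has exactly one solution with $\|w\|_\infty\leq3r$. It depends continuously on $\eta$ in $L^2$, and $h=f(v+w)$ satisfies the hypothesis of lemma \ref{lin}-$ii)$ with $M=Cr^p$.
\end{lemma}

\begin{lemma}\label{reg}
There is $c_0>0$ such that every solution with $r:=\|u\|_\infty$, $0<r^{p-1}\leq c_0\gamma$, belongs to $C^6(\overline\Omega)$. If $d<2p-1$ and $\Lambda^2:=|b|r^{d-1}/(2|\e|)$, then $\Lambda\geq1/C$ and
$$
\|\eta^{(j)}\|_\infty\leq Cr\Lambda^j,\qquad \|D^jw\|_\infty\leq Cr^p\Lambda^j\qquad(j\leq6).
$$
\end{lemma}

Multiplying the equation by $\partial_1u$, we find for a $C^2$ solution
$$
\partial_1\big[\e u_tu_x+\tilde F(u)\big]+\partial_2\big[2(\partial_1u)^2+2\e u_t\partial_1u\big]=0
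$$
on $\T^2$. The jumps of $\sg$ do not contribute, since $u$ vanishes there. Hence
\be\label{cons}
\cP\big[\e u_tu_x+\tilde F(u)\big]\quad\mbox{is constant.}
\ee

\section{The zeroth order bifurcation equation}

For a periodic function $Y$ let $G_Y(y):=\la(y-Y)^{d+1}\ra/(d+1)$, a strictly convex polynomial. We consider
\be\label{zero}
Y''+G_Y'(Y)=0 .
\ee
It is invariant under the maps $Y\mapsto\lambda Y(\lambda^{(d-1)/2}\cdot+\tau)+c$, $\lambda>0$.

\begin{proposition}\label{ode}
Let $d\geq3$ be odd. Up to these symmetries, (\ref{zero}) has exactly one nonconstant periodic solution. Let $\bar Y$ be the one with minimal period $2\pi$, zero mean and a maximum at $0$. The $2\pi$-periodic solutions of
\be\label{linode}
\xi''+G_{\bar Y}''(\bar Y)\xi+\dot G'(\bar Y)=0,\qquad \dot G(y):=-\la(y-\bar Y)^d\xi\ra,
\ee
are the linear combinations of $1$ and $\bar Y'$.
\end{proposition}

\begin{pf}
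A solution is obtained by maximizing $\la G_Y(Y)\ra$ on the set $\{\la Y\ra=0,\ \|Y'\|_2=1\}$ in $H^1(\T)$ and rescaling.

Let ${\cal U}$ be the set of polynomials $U$ of degree at most $d+1$ with $U''<0$ and $U(\pm1)=0$. For $U\in{\cal U}$ let $\rho_U$ be the probability density on $(-1,1)$ proportional to $U^{-1/2}$. Define ${\cal T}U\in{\cal U}$ by
$$
-({\cal T}U)''(y)=d\int_{-1}^1(y-y')^{d-1}\rho_U(y')\,dy' .
$$
Let ${\rm dist}(U_1,U_2)$ be the oscillation of $\log(U_1/U_2)$ on $(-1,1)$. It is finite because the zeros at $\pm1$ are simple. The map $\rho_U\mapsto{\cal T}U$ is linear and preserves positivity, and the oscillation of $\log(\rho_{U_1}/\rho_{U_2})$ is $\frac12{\rm dist}(U_1,U_2)$. Therefore
\be\label{contr}
{\rm dist}({\cal T}U_1,{\cal T}U_2)\leq\tfrac12\,{\rm dist}(U_1,U_2).
\ee
Normalize a nonconstant solution so that its range is $[-1,1]$. Then $Y'^2/2=U(Y)$, where $U={\rm const}-G_Y\in{\cal U}$. The values of $Y$ have distribution $\rho_U$, so $U={\cal T}U$. By (\ref{contr}) two fixed points have the same $\rho_U$, hence coincide. Since $U$ determines $Y$ up to translation, uniqueness follows.

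Let $\xi$ be a $2\pi$-periodic solution of (\ref{linode}). Subtracting a multiple of $\bar Y'$, assume $\xi'(0)=0$. Let $Y_\tau$ solve
$$
Y''+(G_{\bar Y}+\tau\dot G)'(Y)=0,\qquad Y(0)=\bar Y(0)+\tau\xi(0),\quad Y'(0)=0 .
$$
Then $\partial_\tau Y_\tau=\xi$ at $\tau=0$, and $Y_\tau$ has period $2\pi+O(\tau^2)$ because $\xi'(2\pi)=0$. Hence $G_{Y_\tau}=G_{\bar Y}+\tau\dot G+O(\tau^2)$, coefficientwise.

Rescale $Y_\tau$ and add a constant to get $\hat Y_\tau$ with range $[-1,1]$, and write $\hat Y_\tau'^2/2=U_\tau(\hat Y_\tau)$. The polynomial $U_\tau-{\cal T}U_\tau$ vanishes at $\pm1$ and has coefficients $O(\tau^2)$. By (\ref{contr}), ${\rm dist}(U_\tau,U_0)=O(\tau^2)$. Thus $\rho_{U_\tau}/\rho_{U_0}=1+O(\tau^2)$, then $U_\tau=U_0+O(\tau^2)$, and $\hat Y_\tau=\hat Y_0+O(\tau^2)$ on bounded intervals. Differentiating at $\tau=0$ gives
$$
\xi(s)=c_1+c_2\big(\bar Y(s)+\tfrac{d-1}2\,s\bar Y'(s)\big),
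$$
and periodicity forces $c_2=0$.
\end{pf}

\section{Applications to nonlinear wave equations}

\subsection{Case I: $d<2p-1$}

Put $a_d:=\max\bar Y-\min\bar Y$ and, when $b\e>0$, $\alpha_n:=(2\e n^2/b)^{1/(d-1)}$.

\begin{theorem}\label{thm1}
Assume $(F1)$, $(F2)$ and $d<2p-1$. There is $c>0$ such that the following holds for all $\om\in{\cal W}$ and $r^{p-1}\leq c\gamma_\om$.

$i)$ If $b(\om-1)<0$, the only solution with $\|u\|_\infty\leq r$ is $0$.

$ii)$ If $b(\om-1)>0$, every solution with $0<\|u\|_\infty\leq r$ is classical and has minimal period $2\pi/n$ for some $n\geq1$. It is determined by $n$ up to time translation, and $\|u\|_\infty=(a_d+o(1))\alpha_n$. The number of nonzero orbits with $\|u\|_\infty\leq r$ is
$$
\Big\lfloor(1+o(1))\Big(\frac{b\,(r/a_d)^{d-1}}{\om^2-1}\Big)^{1/2}\Big\rfloor .
$$
Here $o(1)\to0$ as $r\to0$, uniformly in $\om$ and $n$.
\end{theorem}

Since $\gamma\leq1$, it is enough to argue along sequences of frequencies and nonzero solutions with $r:=\|u\|_\infty\to0$ and $r^{p-1}\leq c_0\gamma$. By (\ref{even}), equations $(Q)$ and (\ref{cons}) read
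\be\label{two}
2\e\eta''+bG_\eta'(\eta)=e_1,\qquad \e\eta'^2+bG_\eta(\eta)=E+e_2,
\ee
where $E$ is a constant, $e_i=-\cP N_i$, and
\begin{align*}
N_1&:=f_o(v)-bv^d+\tf(v+w)-\tf(v),\\
N_2&:=\int_0^v(f_o(y)-by^d)\,dy+\tilde F(v+w)-\tilde F(v)+\e(u_tu_x-v_tv_x).
\end{align*}
By lemma \ref{reg} and $2p-1>d$,
\be\label{esize}
|e_1|+\Lambda^{-1}|e_1'|\leq Cr^{d+1},\qquad |e_2|\leq Cr^{d+2}.
\ee

\begin{lemma}\label{shape}
Eventually $b\e>0$, and $\eta$ has finitely many local maxima $t_0<\dots<t_{n-1}$ in a period. Moreover $n\asymp\Lambda$, $r=(a_d+o(1))\alpha_n$, and
$$
Y_k(y):=\alpha_n^{-1}\eta(t_k+y/n)\to\bar Y(y)\quad\mbox{in }C^2_{loc},\mbox{ uniformly in }k .
$$
\end{lemma}

\begin{pf}
The function $Y=\eta(\cdot/\Lambda)/r$ is bounded in $C^3(\R)$ and has zero mean. Its oscillation is $\|v\|_\infty/r=1+o(1)$. It satisfies ${\rm sign}(b\e)Y''+G_Y'(Y)=o(1)$. Where $|Y|$ is maximal we have $YY''\leq0$, while $YG_Y'(Y)\geq Y^{d+1}\geq2^{-d-1}+o(1)$ by Jensen's inequality. Hence $b\e>0$.

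Along a subsequence, $G_Y$ tends to a strictly convex polynomial $G$, and $E/(br^{d+1})$ to a number $E_\infty$. By (\ref{two}), every limit of translates of $Y$ solves $Y''+G'(Y)=0$ with the {\it same} energy $E_\infty$. This energy level is a single closed orbit. It has oscillation $1$, as one sees by translating to the maximum and to the minimum of $Y$. Let $T$ be its period.

The local maxima of $Y$ are then nondegenerate and spaced by $T+o(1)$, so that $nT=2\pi\Lambda(1+o(1))$. Between any two consecutive maxima, the distribution of $Y$ tends uniformly to that of the orbit. Hence the orbit solves (\ref{zero}) and has zero mean. By Proposition \ref{ode} it is $(2\pi/T)^{2/(d-1)}\bar Y(2\pi\cdot/T)$. Undoing the scaling gives the claims.
\end{pf}

Now take two such sequences $u$, $u^*$ with the same $\om$ and $n$. Label the maxima starting from any one of them, translate so that $t_0=t_0^*=0$, and extend by $t_{k+n}=t_k+2\pi$. Put
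$$
\alpha:=\alpha_n,\qquad T_k:=n(t_{k+1}-t_k),\qquad \cD:=\max_k\|Y_k-Y_k^*\|_{C^1[0,3\pi]}\to0 .
$$
As $T_k\to2\pi$ is a nondegenerate zero of $Y_k'$, we have $|T_k-T_k^*|\leq C\cD$. Fix a smooth $\chi$ equal to $0$ for $y\leq1$ and to $1$ for $y\geq2$. Define a diffeomorphism of $\T$ by
$$
\theta(t_k+y/n):=t_k^*+\big(y+(T_k^*-T_k)\chi(y)\big)/n,\qquad 0\leq y\leq T_k .
$$
It satisfies $\|\partial^j(\theta'-1)\|_\infty\leq C_jn^j\cD$.

\begin{lemma}\label{compare}
If $c_0$ is small enough, then
$$
\|e_1-e_1^*\circ\theta\|_\infty\leq C\alpha^{d+1}\cD,\qquad
\|e_2-e_2^*\circ\theta\|_\infty\leq C\alpha^{d+2}\cD .
$$
\end{lemma}

\begin{pf}
Let $\Theta(s_1,s_2):=(\theta(s_1),\theta(s_2))$ and $J:=\theta'(s_1)\theta'(s_2)$. The map $\Theta$ preserves $\Omega$ and commutes with $x\mapsto-x$. For every function $h$,
\be\label{conf}
L_1(h\circ\Theta)=J\,(L_1h)\circ\Theta,\qquad \cP(J\,h\circ\Theta)=\theta'\,(\cP h)\circ\theta .
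\ee
Put $\xi:=\eta-\eta^*\circ\theta$ and $z:=w-w^*\circ\Theta$, so that $u-u^*\circ\Theta=\cE\xi+z$. We have $\|\xi\|_\infty\leq C\alpha\cD$. Let
$$
\cD':=\cD+\max_{j\leq4}\,\alpha^{-1}n^{-j}\|\xi^{(j)}\|_\infty,\qquad Z:=\max_{j\leq4}\,n^{-j}\|\partial_t^jz\|_2 .
$$
By (\ref{conf}), the residual $R:=L_\om(u^*\circ\Theta)-f(u^*\circ\Theta)$ equals
$$
(J-1)\big(f(u^*)+2\e u^*_{tt}\big)\circ\Theta+2\e\big(u^*_{tt}\circ\Theta-(u^*\circ\Theta)_{tt}\big).
$$
Lemma \ref{reg} and $|\e|n^2\leq C\alpha^{p-1}$ give $\|\partial_t^jR\|_\infty\leq C\alpha^pn^j\cD$ for $j\leq4$. Moreover, using $\cP w^*=0$,
$$
\Pi_Wz=K_\om\big(f(u)-f(u^*\circ\Theta)-R\big),\qquad \Pi_Vz=\Pi_V\big((J-1)\,w^*\circ\Theta\big).
$$
Hence $Z\leq C\alpha^{p-1}\gamma^{-1}(\alpha\cD'+Z)$, and $Z\leq C\alpha\cD'$ if $c_0$ is small. Lemma \ref{lin}-$ii)$, with $k=4$ and $M=C\alpha^p\cD'$, now yields
$$
\max_{j\leq2}\,n^{-j}\|\partial_t^jz\|_\infty+n^{-1}\|\nabla z\|_\infty\leq C\alpha^p\cD' .
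$$
Insert this in $N_i-JN_i^*\circ\Theta$ and use $\theta'\,e_i^*\circ\theta=-\cP(JN_i^*\circ\Theta)$. We obtain
$$
\max_{j\leq2}\,n^{-j}\|\partial^j(e_1-e_1^*\circ\theta)\|_\infty\leq C\alpha^{d+1}\cD',\qquad
\|e_2-e_2^*\circ\theta\|_\infty\leq C\alpha^{d+2}\cD' .
$$
It remains to show that $\cD'\leq C\cD$. The moments of $\eta/\alpha$ and $\eta^*/\alpha$ differ by $O(\cD)$. Subtract the first equations (\ref{two}) for $\eta$ at $s$ and for $\eta^*$ at $\theta(s)$, and differentiate twice:
$$
n^{-4}\|\xi^{(4)}\|_\infty\leq C\max_{j\leq2}n^{-j}\|\xi^{(j)}\|_\infty+C\alpha\cD+C\alpha^2\cD' .
$$
Interpolation with $\|\xi\|_\infty\leq C\alpha\cD$ concludes the proof.
\end{pf}

\begin{pf}[ of Theorem \ref{thm1}]
We claim that $\cD=0$ eventually. Suppose not, and put $\xi_k:=(Y_k-Y_k^*)/\cD$. Along a subsequence, $(G_{\eta/\alpha}-G_{\eta^*/\alpha})/\cD$ tends to a polynomial $\dot G$. By the second equation (\ref{two}) at $t_0$ and lemma \ref{compare}, we may also assume that $(E-E^*)/(b\alpha^{d+1}\cD)$ tends to a number $\dot E$. Then (\ref{two}), (\ref{esize}) and lemma \ref{compare} give, uniformly in $k$,
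\begin{gather*}
\xi_k''+G_{\bar Y}''(\bar Y)\xi_k+\dot G'(\bar Y)=o(1)\quad\mbox{on }[0,3\pi],\\
\xi_k'(0)=0,\qquad G'_{\bar Y}(\bar Y(0))\,\xi_k(0)+\dot G(\bar Y(0))=\dot E+o(1).
\end{gather*}
Since $G'_{\bar Y}(\bar Y(0))\neq0$, all the $\xi_k$ converge in $C^2$, uniformly in $k$, to one and the same function $\xi$. It has $\|\xi\|_{C^1}=1$.

It follows that $(T_k-T_k^*)/\cD\to-\xi'(2\pi)/\bar Y''(0)$. As $\sum T_k=\sum T_k^*$, this limit is $0$. The relations $Y_k(T_k)=Y_{k+1}(0)$ give $\xi(2\pi)=\xi(0)$. So $\xi$ is $2\pi$-periodic. Computing the moments of $\eta$ and $\eta^*$ interval by interval, we find $\la\xi\ra=0$ and $\dot G(y)=-\la(y-\bar Y)^d\xi\ra$. By Proposition \ref{ode} and $\xi'(0)=0$ we get $\xi=0$, a contradiction.

Thus $\eta=\eta^*$, and $w=w^*$ by lemma \ref{range}. Taking $u^*=u(\cdot+t_1,\cdot)$, we see that $u$ is $t_1$-periodic, so its minimal period is $2\pi/n$.

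For the count we use Theorems 4.1, 4.2 and Remark 4.3 of \cite{BB}. They state that if $b\e>0$ and $\alpha_n^{p-1}/\gamma$ is small enough, there is a solution of minimal period $2\pi/n$ with $\|u\|_\infty\leq C\alpha_n$. Together with lemma \ref{shape}, this gives the formula.
\end{pf}

\subsection{Case II: $p=2$ and $d>3$}

\begin{theorem}\label{thm2}
Assume $(F1)$, $(F2)$ with $p=2$, $d\geq5$ and $b>0$. There is $c>0$ such that the following holds. If $\om\in{\cal W}$, $\om>1$ and
\be\label{rrange}
\e^{1/(10d)}\leq r\leq c\min\big\{\gamma_\om,\ |\log\e|^{-1/(d-3)}\big\},
\ee
then (\ref{eq}) has at least
$$
\exp\big(c\,r^{(3d-7)/2}\,\e^{-1/2}\big)
$$
classical solutions on distinct orbits. They are even in $t$, have minimal period $2\pi$, and satisfy $|u|_\om\leq r$.
\end{theorem}

The bound in the introduction follows by taking the largest $r$, since $(3d-7)/(2d-6)\leq2$.
\\[2mm]
{\bf The scales.}
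Replacing $u$ by $au$, we assume $a=1$. Thus $f(u)=u^2+O(u^4)$. Let $S$ be the positive even decaying solution of $S''-S+S^d=0$, and let ${\cal L}_0:=\partial^2-1+dS^{d-1}$. The bounded solutions of ${\cal L}_0\phi=0$ are the multiples of $S'$. For $S_1:=S/(d-1)+yS'/2$ we have
\be\label{S1}
{\cal L}_0S_1=S,\qquad 2\int SS_1=\vartheta\int S^2,\qquad \vartheta:=\frac2{d-1}-\frac12\in\Big(-\frac12,0\Big].
\ee
Given $n\in4{\bf N}$, define the height $A$ and the width $\ell$ of a pulse by
$$
\mu:=\frac{2\e}{\ell^2}=bA^{d-1}=\frac\pi6\,nq,\qquad q:=A^2\ell\int S^2 .
$$
With $\beta:=A\ell$ and $\delta:=n\ell$ we have
$$
n\asymp A^{(3d-7)/2}\e^{-1/2},\qquad \delta\asymp A^{d-3},\qquad \mu\asymp A^2\delta,\qquad q\asymp A\beta\asymp\mu/n .
$$
We choose $n$ so that $A$ is comparable to a small fixed fraction of $r$. Below, $o(1)$ refers to $c\to0$. By (\ref{rrange}), $A$ and $\delta$ are $o(1)$, $n\geq A^{-3d}$, and $e^{-1/(2\delta)}\leq\e^{100}$. Errors of this last size come from the tails of the pulses. They are negligible in all our estimates and will not be written.
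\\[2mm]
{\bf The approximate solution.}
For a profile $\Sigma$ on $\R$, put
$$
\E\,\Psi(X):=\Psi(0)+\frac n{4\pi}\int_\R\big(\Psi(\Sigma)+\Psi(-\Sigma)-2\Psi(0)\big)\,ds,\qquad m:=\E X^2 .
$$
Up to negligible errors, $\E$ is the mean along a train of $n/2$ positive and $n/2$ negative pulses. The averaged problem for $\Sigma$ and for a static displacement $\bar w(x)$, $\bar w(0)=\bar w(\pi)=0$, is
\be\label{avg}
\bar w''=\E\E' f(X-X'+\bar w),\qquad 2\e\Sigma''+\bar g(\Sigma)=0,\qquad
\bar g(y):=\la\E\tf(y-X+\bar w)\ra_x .
\ee

\begin{lemma}\label{profile}
Problem (\ref{avg}) has a solution with $\Sigma$ even and $\bar w(\pi-x)=\bar w(x)$. The function $\Sigma(\ell y)/A$ tends to $S$ in $H^2$, and each of its derivatives of order $\geq0$ is $O(e^{-3|y|/4})$. Moreover, in $C^2[0,\pi]$ and for $|y|\leq CA$ respectively,
$$
\bar w=-3\pi^{-2}\mu\,x(\pi-x)+o(\mu),\qquad \bar g'(y)=\mu\big(-1+d(y/A)^{d-1}+o(1)\big).
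$$
\end{lemma}

The proof is in the Appendix. We index the pulses by $i\in{\bf Z}+\frac12$ modulo $n$. Fix signs $\sigma_i$ such that
\be\label{signs}
\sigma_{-i}=-\sigma_i\ \mbox{ for all }i,\qquad \sigma_{i+1}=-\sigma_i\ \mbox{ for }i\in2{\bf Z}+\tfrac12 .
\ee
There are $2^{n/4}$ such patterns. For $\psi_i\in[-1,1]$ with $\psi_{-i}=-\psi_i$, let
$$
t_i:=\frac{2\pi i+\psi_i}n,\qquad J_i:=\Big\{\Big|s-\frac{2\pi i}n\Big|\leq\frac\pi n\Big\},\qquad
\eta_0(s):=\sum_i\sigma_i\Sigma(s-t_i),
$$
where $\Sigma$ is smoothly cut off between $|s|=1/n$ and $|s|=2/n$.

If $|\partial_y\Psi|+|\partial_s\partial_y\Psi|\leq M$ for $|y|\leq CA$, then on every interval $I$ of length at most $4\pi$,
\be\label{equi}
\Big|\int_I\big(\Psi(s,\eta_0(s))-\E\Psi(s,X)\big)\,ds\Big|\leq CM\beta .
\ee
Indeed, we may subtract $\Psi(s,0)$. On each pair of cells in (\ref{signs}), freezing $s$ costs $CM\beta/n$, after which the two integrals agree. The two end pieces of $I$ cost $CM\beta$.

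We look for $\eta=\eta_0+\xi$ with $\xi$ odd and
\be\label{ball}
\begin{gathered}
\|\xi\|_\infty+\ell\|\xi'\|_\infty\leq C_1\frac An,\qquad \|\xi\|_1\leq C_2\beta,\\
\max_i\Big|2\int_{J_i}\eta_0\xi\Big|\leq\frac q{4n},\qquad \|\xi^{(5)}\|_2\leq\frac A{\ell^5}.
\end{gathered}
\ee
Until $C_1,C_2$ are chosen, the constants in $C$ and $O(\cdot)$ are independent of them, while $o(1)$ may depend on them. Note that $\|\eta\|_1\leq CA\delta$ and $\|\xi^2\|_1=o(q)$.

Lemma \ref{range}, with $k=5$ and $\Lambda=1/\ell$, gives a solution $w$ of $(P)$. It is even in $t$, and
\be\label{wrough}
\|w\|_\infty+\|\nabla w\|_\infty\leq CA^2,\qquad \|\e w_{tt}\|_\infty\leq C\e A^2/\ell=o(q).
\ee
Along the characteristic $s_1=s$ we have $u=\eta(s)+B$, where
$$
B(s,x):=-\eta(s-2x)+w(s-x,x).
$$
So $(Q)$ reads $2\e\eta''+g(s,\eta)=0$, with $g(s,y):=\la\tf(y+B)\ra_x$. We shall use the kernels
$$
\kappa_0(y):=\frac{\pi-y}{2\pi},\qquad \kappa_1(y):=\frac{3y(2\pi-y)}{4\pi^3}-\frac1{2\pi},\qquad
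\kappa_2(y):=\frac{\pi^2+(y-\pi)^2}{8\pi}
$$
on $(0,2\pi)$, extended periodically. They satisfy
$$
\partial^{-1}=\kappa_0*,\quad \|\kappa_1\|_1\leq\sqrt{2\pi}\|\kappa_1\|_2=5^{-1/2},\quad
\kappa_2'=-\frac{\kappa_0}2,\quad \|\kappa_2\|_1=\frac{\pi^2}3,\quad \|\kappa_2'\|_1=\frac\pi4 .
$$
Put $\varrho:=\eta^2-m$, $\Gamma:=\partial^{-1}\varrho$ and $\nu:=\kappa_2*\varrho$. By (\ref{equi}) and (\ref{ball}),
\be\label{rho}
\sup_I\Big|\int_I\varrho\Big|+\|\Gamma\|_\infty+\|\nu'\|_\infty\leq Cq .
\ee

\begin{lemma}\label{expand}
Under (\ref{ball}) we have $\|w-\bar w\|_\infty\leq Cq$ and $\|\nu\|_\infty\leq\mu/(2n)$. For $|y|\leq CA$,
$$
g(s,y)=g(s,0)+\bar g(y)-\nu(s)y+o(q)|y|,\qquad g(\cdot,0)=\mu\,\kappa_1*\xi+O(\mu\beta).
$$
\end{lemma}

\begin{pf}
{\it The estimate of $z:=w-\bar w$.} Write
$$
f(u)=\eta(s_1)^2+\eta(s_2)^2-2\eta(s_1)\eta(s_2)+\Psi(v,w),\qquad \Psi(v,w):=f(v+w)-v^2 .
$$
We have $|\eta(s_1)\eta(s_2)|_*\leq C\|\eta\|_1\sup_I|\int_I\eta|=o(q)$. Also $\partial_v\Psi=o(A)$ and $\partial_w\Psi=O(A)$. Replace $(\eta,w)$ by $(\eta_0,\bar w)$ in $\Psi$, and apply (\ref{equi}) in $s_1$ and then in $s_2$. By (\ref{avg}),
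$$
\big|f(u)-\bar w''-\varrho(s_1)-\varrho(s_2)\big|_*\leq o(q)+CA\|z\|_\infty .
$$
Now $z=K(f(u)-\bar w'')+2\e Kw_{tt}$. Lemma \ref{lin}-$i)$, (\ref{wrough}) and (\ref{rho}) give $\|z\|_\infty\leq Cq$ and
\be\label{zform}
z=K\big[\varrho(s_1)+\varrho(s_2)\big]+o(q)=-\la\varrho\ra x(\pi-x)+\tfrac12\big(x-\tfrac\pi2\big)\cE\Gamma+o(q)
\ee
on $\Omega$. To check the explicit formula, apply $L_1$ to it. It is orthogonal to $V$ because it is invariant under $(t,x)\mapsto(t+\pi,\pi-x)$, which acts on $V$ as $-I$. Since
\be\label{saw}
\int_0^\pi\big(x-\tfrac\pi2\big)\phi(s\mp2x)\,dx=\mp\tfrac\pi2\,\partial^{-1}\phi(s)
\ee
for periodic $\phi$, we deduce
\be\label{mass}
2\la\sg z(s-x,x)\ra_x=-\tfrac{\pi^2}3\la\varrho\ra+\tfrac12\partial^{-1}\Gamma(s)+o(q)=-\nu(s)+o(q).
\ee

{\it The bound on $\nu$.} All the pulses of $\eta_0^2$ have the same integral $2\pi m/n=q(1+o(1))$. Also $\sum_i\kappa_2(s-2\pi i/n)=\frac n{2\pi}\int\kappa_2+o(1)$. Taking into account the displacements $\psi_i/n$ and the third bound in (\ref{ball}),
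$$
|\nu|\leq\frac q{2\pi}\Big(\|\kappa_2'\|_1+\frac14\|\kappa_2\|_1\Big)+o(q)=\Big(\frac18+\frac\pi{24}+o(1)\Big)q<\frac\pi{12}\,q=\frac\mu{2n}.
$$

{\it The expansion in $y$.} Write $\tf'(u)=2\sg u+f_1(u)$, so that $f_1'=O(A^2)$. The first term contributes $2\la\sg w\ra_x$ to $\partial_yg$. In $\la f_1(y+B)\ra_x$, replacing $(\eta,w)$ by $(\eta_0,\bar w)$ and averaging by (\ref{equi}) costs $o(q)$. Thus $\partial_yg-\bar g'=2\la\sg z\ra_x+o(q)$, and (\ref{mass}) applies.

{\it The value at $y=0$.} As $\eta$ is odd, $\la\tf(-\eta(s-2x))\ra_x=0$. So $g(s,0)$ is the mean in $x$ of $\Psi:=\tf(w-\eta)-\tf(-\eta)$, with $\eta$ evaluated at $s-2x$. Replacing $w$ by $\bar w$ costs $C(\|\eta\|_1+\mu)q=O(\mu\beta)$. After this, $\partial_\eta\Psi=-2\sg\bar w+o(\mu)$. Replacing $\eta$ by $\eta_0$ therefore produces the term
$$
\frac{6\mu}{\pi^3}\int_0^\pi x(\pi-x)\xi(s-2x)\,dx+o(\mu\beta)=\mu\,\kappa_1*\xi(s)+o(\mu\beta).
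$$
What remains is $O(\mu\beta)$ by (\ref{equi}), because $\E\Psi$ is odd in $x$.
\end{pf}

\noindent{\bf The fixed point.}
Fix an odd $Z\in C_c^\infty(\R)$ with $\int ZS'>0$. Put $Z_i(s):=\sigma_iZ((s-t_i)/\ell)$, ${\cal V}:=d(\eta_0/A)^{d-1}$ and ${\cal L}:=\ell^2\partial^2-1+{\cal V}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{inv}
For each $R\in C(\T)$ there is a unique solution $(\hat\xi,(c_i))$ of
$$
{\cal L}\hat\xi=R+\sum_ic_iZ_i,\qquad \hat\xi'(t_i)=0\ \mbox{ for all }i .
$$
It satisfies $\|\hat\xi\|_\infty+\ell\|\hat\xi'\|_\infty+\max_i|c_i|\leq C\|R\|_\infty$.
\end{lemma}

We apply it to the odd function $R:={\cal V}\xi-\xi-\ell^2\eta_0''-g(s,\eta)/\mu$. By uniqueness, $\hat\xi$ is odd and $c_{-i}=-c_i$. If $\hat\xi=\xi$, then
\be\label{proj}
2\e\eta''+g(s,\eta)=\mu\sum_ic_iZ_i .
\ee

\begin{lemma}\label{self}
For suitable $C_1,C_2$, if $\xi$ satisfies (\ref{ball}) then so does $\hat\xi$.
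\end{lemma}

\begin{pf}
By lemmas \ref{profile} and \ref{expand},
\be\label{R}
R=\frac\nu\mu\,\eta_0-\kappa_1*\xi+O(\beta)+o(1)\big(|\xi|+|\eta_0|/n\big).
\ee
Since $\beta=o(A/n)$, we get $\|R\|_\infty\leq CA/n$. This fixes $C_1$. Next, $\|R\|_1\leq\frac12C_2\beta+C\beta$ and
\be\label{outer}
(1-\ell^2\partial^2)\hat\xi={\cal V}\hat\xi-R-\sum c_iZ_i .
\ee
The inverse of $1-\ell^2\partial^2$ has norm $1$ on $L^1$. Thus $\|\hat\xi\|_1\leq\|R\|_1+C\delta A/n\leq\frac12C_2\beta+C\beta$, which fixes $C_2$.

Multiply the equation for $\hat\xi$ by the even function $S_1((s-t_i)/\ell)$ and integrate over $J_i$. By (\ref{S1}) and (\ref{R}),
$$
2\int_{J_i}\eta_0\hat\xi=\vartheta q\,\nu(t_i)/\mu+o(q/n).
$$
This has modulus less than $q/(4n)$, because $|\vartheta|<1/2$.

Finally, lemma \ref{range} gives $\|R^{(j)}\|_2\leq CA^2\mu^{-1}\ell^{-j}$ for $j\leq5$. Differentiating (\ref{outer}), we get $\|\hat\xi^{(7)}\|_2\leq CA^2\mu^{-1}\ell^{-7}$. Interpolation with $\|\hat\xi\|_2\leq CA/n$ yields
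$$
\|\hat\xi^{(5)}\|_2\leq CA\ell^{-5}\big(n^{-2}A^{-5(d-2)}\big)^{1/7}\leq A\ell^{-5},
$$
since $n\geq A^{-3d}$.
\end{pf}

Conditions (\ref{ball}) define the unit ball of a norm on the odd functions in $H^5(\T)$, and this norm depends continuously on $\psi$. Let $\hat\psi_i$ be the point of $[-1,1]$ nearest to $\psi_i-c_i$. Retract $\xi$ radially onto the ball, and then apply the map $(\psi,\xi)\mapsto(\hat\psi,\hat\xi)$. The composition is continuous, and its image is bounded in $H^7$, hence relatively compact. Schauder's theorem gives a fixed point, which satisfies (\ref{ball}) by lemma \ref{self}, and hence (\ref{proj}). It remains to show that the $c_i$ vanish.

\begin{lemma}\label{force}
At the fixed point, $c_i\psi_i>0$ whenever $|\psi_i|=1$.
\end{lemma}

\begin{pf}
Let $\omega_0(s):=\beta+(A/n)\exp(-{\rm dist}(s,\{t_i\})/2\ell)$. By (\ref{R}), the right side of (\ref{outer}) is $O(\omega_0)+o(1)|\xi|$. Convolution with $\ell^{-1}e^{-|s|/\ell}$ preserves the weight $\omega_0$ up to a constant, so $|\xi|+\ell|\xi'|\leq C\omega_0$. In particular $|\eta|+\ell|\eta'|\leq C\beta$ at the ends of $J_i$.

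Put $G(s,y):=\int_0^yg(s,y')\,dy'$. Multiply (\ref{proj}) by $\eta'$ and integrate over $J_i$. The boundary terms are $O(\mu\beta^2)=o(q^2)$, so
\be\label{poho}
\mu c_iA\Big(\int ZS'+o(1)\Big)=-\int_{J_i}\partial_sG(s,\eta(s))\,ds+o(q^2).
\ee

We compute $\partial_sG$ at $y=\eta(s)$. Write $G=\la\tilde F(y+B)-\tilde F(B)\ra_x$ as a sum of integrals in $s_2$ over $(s-2\pi,s)$ and $(s,s+2\pi)$. At all the endpoints $B=-\eta(s)$, so the endpoint terms cancel when we differentiate. Hence
$$
\partial_sG=\la\Delta\,\partial_1w\ra_x,\qquad \Delta:=\tf(y+B)-\tf(B).
$$
Let $\zeta:=\cP\tf(u)$. Equation $(P)$ says $-4\partial_1\partial_2w=\tf(u)-\cE\zeta+2\e w_{tt}$. Along the characteristic $d/dx=-2\partial_2$, and $\la\partial_1w\ra_x=(\cP w)'=0$. Therefore
$$
2\partial_1w=\partial_x^{-1}(\Delta+H),\qquad H:=\tf(B)+\zeta(s-2x)+2\e w_{tt}.
$$
As $\partial_x^{-1}$ is skew-adjoint, the term quadratic in $\Delta$ drops out:
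\be\label{skew}
2\partial_sG=\la\Delta\,\partial_x^{-1}H\ra_x .
\ee

We now average both factors. By (\ref{proj}), $\|\partial^{-1}\zeta\|_\infty\leq C\mu\beta=o(q)$. The function $\tf(w-\eta)-\sg\eta^2$ has derivative $o(A)$ in $\eta$ and $O(A)$ in $w$. So (\ref{equi}), (\ref{wrough}) and lemma \ref{expand} give
$$
H=\bar H(x)+\sg\varrho(s-2x)+H_1,\qquad \bar H:=\E\tf(\bar w-X),\qquad \|\partial_x^{-1}H_1\|_\infty=o(q).
$$
Moreover $\|H\|_1\leq C\mu$. The function $\tf(y+B)-\tf(y)-\tf(B)$ vanishes at $B=0$, and its first two derivatives in $B$ are $O(|y|)$. In the same way,
$$
\Delta=\tf(y)+\bar\Delta(x)+\Delta_1,\qquad |\bar\Delta|\leq C\mu|y|,\qquad \|\partial_x^{-1}\Delta_1\|_\infty+|\la\Delta_1\ra|\leq C\beta|y| .
$$
The functions $\tf(y)$, $\bar\Delta$ and $\bar H$ are invariant under $x\mapsto\pi-x$, whereas $\partial_x^{-1}\bar H$ changes sign. Hence $\la(\tf(y)+\bar\Delta)\partial_x^{-1}\bar H\ra=0$. The term with $\Delta_1$ in (\ref{skew}) is $O(\mu\beta|y|)$, by an integration by parts. Finally $\partial_x^{-1}\sg=|x|-\pi/2$, so (\ref{saw}) gives $\la\sg\,\partial_x^{-1}(\sg\varrho(s-2x))\ra_x=\Gamma(s)/2$. Altogether,
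$$
\partial_sG(s,\eta(s))=\tfrac14\eta^2\Gamma+o(q)\eta^2+O(\mu\beta)|\eta| .
$$
The errors integrate to $o(q^2)$ over $J_i$.

Recall that $\Gamma=\kappa_0*\eta^2$. Since $\kappa_0$ is odd, the interaction of $J_i$ with itself vanishes. Between distinct cells $\kappa_0$ is affine, so
$$
\int_{J_i}\eta^2\Gamma=q\sum_{k\neq i}\kappa_0(t_i-t_k)\Big(\frac{2\pi m}n+2\int_{J_k}\eta_0\xi\Big)+o(q^2).
$$
Because $\sum\psi_k=0$, we have $\sum_{k\neq i}\kappa_0(t_i-t_k)=-\psi_i/2\pi$. With $|\kappa_0|\leq1/2$ and (\ref{ball}),
$$
\Big|\int_{J_i}\eta^2\Gamma+\frac{q^2}{2\pi}\psi_i\Big|\leq\frac{q^2}8+o(q^2).
$$
Since $1/8<1/(2\pi)$, the lemma follows from (\ref{poho}).
\end{pf}

\begin{pf}[ of Theorem \ref{thm2}]
If $|\psi_i|=1$, the equality $\hat\psi_i=\psi_i$ requires $c_i\psi_i\leq0$, against lemma \ref{force}. So all $|\psi_i|<1$, and then all $c_i=0$. Thus $u=\cE\eta+w$ solves (\ref{eq}). It is even in $t$, it is classical by lemma \ref{reg}, and $|u|_\om\leq CA+C\sqrt\e A/\ell\leq CA\leq r$.

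The set $\{|\eta|>A/2\}$ has exactly $n$ components, on which $\eta$ has the signs $\sigma_i$. Hence solutions on the same orbit have patterns that differ by a cyclic shift. A solution whose minimal period is less than $2\pi$ has a pattern with a period $k\leq n/2$. By oddness, such a pattern is determined by $k$ and by the $\sigma_i$ with $0<i\leq n/4$. So at least $(2^{n/4}-n2^{n/8+1})/n\geq2^{n/5}$ distinct orbits have minimal period $2\pi$.
\end{pf}

\begin{remark}
The power $\e^{-1/2}$ cannot be improved for separated families of solutions. Let $\Pi_N$ be the projector on the modes $|l|=j\leq N:=(\gamma/4|\e|)^{1/2}$. On all other modes $|\om^2l^2-j^2|\geq\gamma/2$. So, for any $f$, two solutions with $\|u\|_\infty^{p-1},\|u^*\|_\infty^{p-1}\leq c\gamma$ satisfy $\|u-u^*\|_2\leq2\|\Pi_N(u-u^*)\|_2$. A family of such solutions with mutual $L^2$ distances at least $|\e|$ therefore has at most $\exp(C|\e|^{-1/2}|\log|\e||)$ elements. The solutions of Theorem \ref{thm2} form such a family.
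\end{remark}

\section{Regularity}

\begin{pf}[ of lemma \ref{reg}]
We have $\|\eta\|_\infty\leq r$ and $\|w\|_\infty\leq3r$. Put $\Lambda_0^2:=r^{p-1}/|\e|$. By $(Q)$, $\|\eta''\|_\infty\leq Cr\Lambda_0^2$. If $\|\eta^{(k)}\|_2\leq Cr\Lambda_0^k$, lemma \ref{range} applies to our $w$, and $(Q)$ gives the same bound for $k+2$. After four steps we may define $\Lambda_1\leq C\Lambda_0$ by $\|\eta^{(10)}\|_2=r\Lambda_1^{10}$.

Lemmas \ref{range} and \ref{lin}, with $k=10$ and $\Lambda_1$, give
$$
\|\partial_t^jw\|_\infty\leq Cr^p\Lambda_1^j\quad(j\leq8),
$$
and show that $\partial_t^jw$ is Lipschitz for $j\leq6$. From $w_{xx}=\om^2w_{tt}+\Pi_Wf(u)$ we get $u\in C^6(\overline\Omega)$. Since $\|w\|_\infty\leq r/2$, we have $\|\eta\|_\infty\geq r/4$. Poincar\'e's inequality then gives $\Lambda_1\geq1/C$.

Let $d<2p-1$. By (\ref{even}),
$$
-2\e\eta''=\cP\big[f_o(v)+\tf(v+w)-\tf(v)\big].
$$
The bracket is $r^d$ times a function of $(v/r,w/r^p)$ whose derivatives are bounded uniformly in $r$. Moser's inequality \cite{Mo} for eight derivatives yields $|\e|r\Lambda_1^{10}\leq Cr^d\Lambda_1^8$, that is, $\Lambda_1\leq C\Lambda$. Differentiating the same equation, we obtain the bounds on $\|\eta^{(j)}\|_\infty$ by induction. The bounds on $D^jw$ follow from lemma \ref{lin}-$ii)$ and the equation for $w_{xx}$.
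\end{pf}

\section{Appendix}

\begin{pf}[ of lemma \ref{lin}]
Part $i)$ rests on the classical representation of $L_1^{-1}$ by integrals over characteristic domains, see \cite{BCN}. We have
$$
L_1{\cal M}h=h,\qquad {\cal M}h(t,0)=0,\qquad \partial_t{\cal M}h(t,\pi)=\pi\,\cP h(t+\pi).
$$
The last identity shows that $\cP h$ has a primitive bounded by $|h|_*$, whence $|\Pi_Wh|_*\leq C|h|_*$. For $h_1=\Pi_Wh$ it shows that ${\cal M}h_1(t,\pi)$ is constant, so
$$
Kh=\Pi_W\big({\cal M}h_1-\tfrac x\pi{\cal M}h_1(0,\pi)\big).
$$
Now $\Pi_W$ is bounded on $L^\infty$ and on Lipschitz functions, and $\nabla{\cal M}$ is bounded on $L^\infty$. This proves $i)$.

For $ii)$, note that $\|\partial_t^jz\|_2\leq2M\Lambda^j/\gamma$ for $j\leq k$, and that $z=Kh+2\e Kz_{tt}$. Differentiate this identity in $t$. The first bound in $i)$ gives the first estimate, and the second bound then gives the other.
\end{pf}

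\begin{pf}[ of lemma \ref{range}]
On $\{\|w\|_\infty\leq3r\}$, the map $w\mapsto K_\om f(v+w)$ is Lipschitz in $L^2$, in both $v$ and $w$, with constant $Cr^{p-1}/\gamma\leq1/2$. The set
$$
\{\|w\|_\infty\leq r,\ \|\partial_t^kw\|_2\leq r\Lambda^k\}
$$
is closed in $L^2$. On it, Moser's inequality in $t$, namely $\|\partial_t^kf(u)\|_2\leq Cr^{p-1}\|\partial_t^ku\|_2$, and interpolation give $\|\partial_t^jf(u)\|_2\leq Cr^p\Lambda^j$ for $j\leq k$. By lemma \ref{lin}-$ii)$ and the $L^2$ bound on $K_\om$, this set is invariant when $c$ is small. The contraction principle concludes the proof.
\end{pf}

\begin{pf}[ of lemma \ref{profile}]
Put $\Sigma=A\hat S(\cdot/\ell)$ and $\bar w=\mu\hat w$. By Taylor's formula,
$$
\E\Psi=\Psi(0)+\frac{3\mu}{2\pi^2\int S^2}\int_\R\hat S^2\int_{-1}^1(1-|\tau|)\Psi''(\tau A\hat S)\,d\tau\,dy .
$$
Since $f''(0)=2$ and $f'''(0)=0$, we find
$$
\bar g(0)=0,\qquad \bar g'(y)=f_o'(y)+\frac2\pi\int_0^\pi\bar w+O(\mu A).
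$$
Thus (\ref{avg}) becomes
$$
\hat w''=\frac6{\pi^2}\frac{\int\hat S^2}{\int S^2}+O(A),\qquad
\hat S''+\Big(\frac2\pi\int_0^\pi\hat w\Big)\hat S+\hat S^d=O(A)\hat S .
$$
The remainders are $O(A)$ together with their differentials, for $(\hat S,\hat w)$ bounded in $H^2_{even}(\R)\times C^2[0,\pi]$. At $A=0$ a solution is $\hat S=S$, $\hat w=-3\pi^{-2}x(\pi-x)$.

After eliminating $\hat w$, the linearized operator is $\phi\mapsto{\cal L}_0\phi-2S\int S\phi/\int S^2$. It is invertible on even functions by (\ref{S1}), since $\vartheta\neq1$. The implicit function theorem gives the solution, and its local uniqueness gives the symmetry of $\bar w$. The decay follows from $\hat S''=(1+O(A)-\hat S^{d-1})\hat S$.
\end{pf}

\begin{pf}[ of lemma \ref{inv}]
The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose it fails along a sequence with $c\to0$. Normalize its left side to $1$, so that $\|R\|_\infty\to0$.

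Rescale around any sequence of points $t_i$. A subsequence converges locally to a bounded solution of ${\cal L}_0\phi=\bar cZ$ with $\phi'(0)=0$. Testing with $S'$ gives $\bar c=0$. Then $\phi$ is a multiple of $S'$, and $\phi=0$ because $S''(0)\neq0$. Hence $\max|c_i|\to0$ and $\|{\cal V}\hat\xi\|_\infty\to0$. By (\ref{outer}), $\|\hat\xi\|_\infty+\ell\|\hat\xi'\|_\infty\to0$, a contradiction.
\end{pf}

\end{document}
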